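\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{lem}{Lemma}
\newtheorem{con}{Conjecture}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Wronskians of orthogonal polynomials]{Wronskians of orthogonal polynomials and lozenge tilings with even holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Wronskians and Casorati determinants of polynomials that are orthogonal with respect to an arbitrary positive measure, with degrees in an arbitrary finite set $F$. We prove the conjectures of Dur\'an and of Dur\'an, P\'erez and Varona that these determinants have constant sign for every measure precisely when all maximal runs of consecutive integers in $F$, except one starting at $0$, have even length. The case of a single run is due to Karlin and Szeg\H o, and that of Hermite polynomials to Krein and Adler. The proof expresses the determinants through signed lozenge tilings of a hexagon with triangular holes, one hole for each run. We then work out consequences for real zeros. In particular, we find all sets $F$ for which the zero count known for the classical polynomials holds for every measure.
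\end{abstract}

\maketitle

\section{Introduction}

The zeros of two consecutive orthogonal polynomials interlace, whatever the measure of orthogonality, and their Wronskian is positive on the whole real line. In 1960 Karlin and Szeg\H o \cite{KS} discovered that this is the first of an infinite sequence of such facts: the Wronskian of any even number of consecutive orthogonal polynomials has no real zero. They also counted the zeros when the number of polynomials is odd, and proved analogues for the Casorati determinants\footnote{A Casorati determinant is a Wronskian in which successive derivatives are replaced by values at successive points.} of discrete measures. Their formulas were revisited by Leclerc \cite{Lec}, and versions for multiple orthogonal polynomials were given by Zhang and Filipuk \cite{ZF}.

This paper is about degrees that are not consecutive. Here a second classical result enters. Krein \cite{Krein} and Adler \cite{Adler} showed that a Wronskian of eigenfunctions of a Sturm--Liouville problem is free of zeros exactly when the indices, apart from an initial segment, come in runs of even length. This applies to Hermite polynomials, and it underlies the construction of exceptional orthogonal polynomials \cite{GGM,Dur}. Garc\'\i a-Ferrero and G\'omez-Ullate \cite{GG} went on to count the zeros for arbitrary indices.

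These arguments need a differential equation, which general orthogonal polynomials do not satisfy. Nevertheless, Dur\'an \cite{Dur} and Dur\'an, P\'erez and Varona \cite{DPV} conjectured that the condition of Krein and Adler suffices for \emph{every} measure, both for Wronskians and for Casorati determinants. To our knowledge these conjectures have remained open. Besides the classical families, they were known for special sets of degrees, such as a single run, or $\{0,\dotsc,j-1,n,n+1\}$, where one can use Markov's theorem that differentiation preserves interlacing. We prove them in full.

The idea comes from a different subject, in which the same parity condition occurs. In their work on hexagons with a core and satellites, Ciucu and Fischer \cite[Section 4.1]{CF} view a triangular hole as a chain of removed unit triangles. They use forward differences to write a signed count of lozenge tilings as a determinant, and observe that all tilings carry the same sign when the chains away from the base have even length. They then simplify the determinant by eliminating whole blocks of rows, and put blocks back when this is useful.

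We apply this to orthogonal polynomials, with the runs of degrees as the holes. We enlarge the Casorati determinant by a block that orthogonality allows us to eliminate. Forward differences then turn the enlarged determinant into a sum over tilings, with positive weights and with exactly the signs of \cite{CF}. Wronskians are reached by placing a cluster of small masses at the point of evaluation.

\section{Statement of main results}

Let $\N=\{0,1,2,\dotsc\}$. By a \emph{measure} we mean a positive Borel measure $\mu$ on $\R$ with finite moments. Its support is infinite unless we say otherwise. We write $p_0,p_1,\dotsc$ for its orthonormal polynomials with positive leading coefficients. If the support is finite, these are defined for $n<|\supp\mu|$.

For $F=\{f_1<\cdots<f_k\}\subset\N$, set
\[
W_F(x)=\det_{1\le i,j\le k}\left(p_{f_i}^{(j-1)}(x)\right).
\]
We call $\mu$ \emph{discrete} if it consists of positive masses at points $a_0<a_1<\cdots$. In that case we also set
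\[
C_F(r)=\det_{1\le i,j\le k}\bigl(p_{f_i}(a_{r+j-1})\bigr),\qquad r\in\N.
\]
Empty determinants are equal to $1$. Comparison with the Wronskian of $x^{f_1},\dotsc,x^{f_k}$ shows that $W_F$ has positive leading coefficient and degree
\[
d(F)=f_1+\cdots+f_k-\binom k2.
\]
If $a_n=n$ for all $n$, the same holds for $C_F$ as a polynomial in $r$, as one sees by taking differences of columns.

A \emph{chain} of $F$ is a maximal set of consecutive integers in $F$. An \emph{odd chain} is a chain that has odd length and does not contain $0$. The set $F$ is \emph{admissible} if it has no odd chain. Define
\begin{equation}
\label{sigma}
\sigma_F(n)=(-1)^{|\{f\in F\,:\,f>n\}|},\qquad n\in\N\setminus F,
\end{equation}
and let $\nu(F)$ be the number of $n$ with $\sigma_F(n)=-1$. As $n$ decreases, $\sigma_F(n)$ changes sign exactly when $n$ passes an odd chain. So $F$ is admissible if and only if $\sigma_F$ is identically $1$, that is, if and only if $\prod_{f\in F}(n-f)\ge0$ for all $n\in\N$.

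In our notation, and allowing $0\in F$, the conjectures of \cite{Dur,DPV} read as follows.

\begin{con}
\label{conW}
The set $F$ is admissible if and only if, for every measure, $W_F$ has no real zero.
\end{con}

\begin{con}
\label{conC}
The set $F$ is admissible if and only if, for every discrete measure, $C_F(r)C_F(r+1)>0$ for all $r\in\N$.
\end{con}

We treat both at once by means of the symmetric polynomial
\begin{equation}
\label{Rdef}
R_F(x_1,\dotsc,x_k)=\frac{\det_{1\le i,j\le k}\bigl(p_{f_i}(x_j)\bigr)}{\prod_{1\le i<j\le k}(x_j-x_i)}
=\det_{1\le i,j\le k}\bigl(p_{f_i}[x_1,\dotsc,x_j]\bigr),
\end{equation}
where the brackets denote divided differences. We write $R_F^\mu$ when the measure needs to be shown. Note that
\begin{equation}
\label{confl}
W_F(x)=0!\,1!\cdots(k-1)!\;R_F(x,\dotsc,x).
\end{equation}
Our main result is the following.

\begin{theo}
\label{main}
Let $\mu$ be a measure and let $F$ be an admissible set with $k$ elements. Let $x_1\le\cdots\le x_k$ be real numbers such that
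\begin{equation}
\label{gap}
\supp\mu\cap[x_1,x_k]\subset\{x_1,\dotsc,x_k\}.
\end{equation}
Then $R_F(x_1,\dotsc,x_k)>0$.
\end{theo}

Condition \eqref{gap} is automatic when the $x_j$ coincide. It also holds when they are consecutive mass points of a discrete measure. This gives the first statement of the next theorem.

\begin{theo}
\label{conjthm}
If $F$ is admissible, then $W_F(x)>0$ for every measure and all $x\in\R$, and $C_F(r)>0$ for every discrete measure and all $r\in\N$. If $F$ is not admissible, then each of $W_F$ and $C_F$ takes both signs for a suitable measure. Thus Conjectures \ref{conW} and \ref{conC} are true.
\end{theo}

The converse statement is the easy half. It can also be read off from the Hermite and Charlier cases \cite{Adler,Dur}, but we include a short proof in Section~\ref{oddsec}.

Next we extend the theorems of Karlin and Szeg\H o on determinants of odd order. Sign changes of a sequence are counted after discarding its zero terms.

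\begin{theo}
\label{oneodd}
Let $G$ be admissible, let $n_0<n_1<\cdots$ be the elements of $\N\setminus G$, and set $F_j=G\cup\{n_j\}$.

{\rm(a)} For every measure, $W_{F_j}$ has exactly $j$ real zeros. They are simple, and they strictly interlace those of $W_{F_{j+1}}$.

{\rm(b)} If $\supp\mu=\N$, the sequence $C_{F_j}(0),C_{F_j}(1),\dotsc$ has exactly $j$ sign changes.
\end{theo}

Note that $\nu(F_j)=j$. Every set with exactly one odd chain is of the form $F_j$, since removing the largest element of that chain leaves an admissible set.

For eigenfunctions of a Sturm--Liouville problem, it is shown in \cite{GG}, under a non-degeneracy hypothesis, that the Wronskian has $\nu(F)$ zeros for \emph{every} $F$.\footnote{In \cite{GG} this number is written as the alternating sum $\sum_i(-1)^{k-i}(f_i-i+1)$.} We determine exactly how far this formula extends to general measures.

\begin{theo}
\label{class}
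The polynomial $W_F$ has exactly $\nu(F)$ real zeros for every measure if and only if $F$ has at most one odd chain. If $F$ has two or more odd chains, there is a measure for which $W_F$ changes sign at least $\nu(F)+2$ times.
\end{theo}

Finally, Theorem \ref{main} bounds the zeros of a sparse orthogonal expansion, independently of the degrees and of the measure.

\begin{cor}
\label{sparse}
A non-zero real linear combination of $s$ of the polynomials $p_n$ has no real zero of multiplicity greater than $2s-1$. More generally, it has at most $2s-1$ zeros, counted with multiplicity, in any closed interval whose interior does not meet $\supp\mu$.
\end{cor}

\begin{rem}
The bound is attained for every symmetric measure. Indeed, any $s$ of the odd polynomials $p_1,p_3,\dotsc$ have a non-zero combination in which the coefficients of $x,x^3,\dotsc,x^{2s-3}$ vanish.
\end{rem}

\section{Consequences for the real zeros}
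\label{conseq}

In this section we deduce Theorem \ref{oneodd} and Corollary \ref{sparse} from Theorem \ref{main}. We also use Lemma \ref{trap} once. The proofs of Theorem \ref{main} and Lemma \ref{trap} do not depend on this section.

\begin{proof}[Proof of Theorem \ref{oneodd}]
The set $F_0$ is admissible, because $n-n_0\ge0$ for $n\in\N\setminus G$. So is $H_j=G\cup\{n_j,n_{j+1}\}$, because $(n-n_j)(n-n_{j+1})\ge0$ for $n\in\N\setminus G$. The integers strictly between $n_j$ and $n_{j+1}$, if there are any, form a chain of $G$ not containing $0$. Hence
\begin{equation}
\label{odddiff}
d(F_{j+1})-d(F_j)=n_{j+1}-n_j\quad\text{is positive and odd.}
\end{equation}
Each $n_j$ is exceeded by an even number of elements of $G$. In the determinants for $F_j$ and $H_j$ we may therefore move the rows not indexed by $G$ to the bottom without changing the sign.

(a) Set $u=W_{F_j}$ and $v=W_{F_{j+1}}$. Jacobi's identity for Wronskians and Theorem \ref{main} give
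\[
uv'-u'v=W_G\,W_{H_j}>0\quad\text{on $\R$.}
\]
So the real zeros of $u$ and $v$ are simple and distinct, and $v/u$ is strictly increasing on each component of $\{u\ne0\}$. On each component it runs from $-\infty$ to $+\infty$; at an infinite end this follows from \eqref{odddiff}. Thus $v$ has exactly one zero in each component. Since $W_{F_0}>0$, the statement follows by induction on $j$.

(b) Set $u=C_{F_j}$ and $v=C_{F_{j+1}}$. The Desnanot--Jacobi identity and Theorem \ref{main} give
\[
u(r)v(r+1)-u(r+1)v(r)=C_G(r+1)\,C_{H_j}(r)>0,\qquad r\in\N.
\]
Extend $u$ and $v$ to $[0,\infty)$ by linear interpolation. Then $uv'-u'v>0$, with either one-sided derivative at the integers. So $u$ and $v$ have no common zero, and each changes sign at each of its positive zeros.

The reflection of $\mu$ in the origin has orthonormal polynomials $(-1)^np_n(-x)$. Lemma \ref{trap}, applied to this measure and the points $0,-1,\dotsc,1-|F|$, shows that $(-1)^{d(F)}C_F(0)>0$ for every set $F$. By \eqref{odddiff}, $v/u$ is therefore negative at $0$ and tends to $+\infty$ at infinity. As in part (a), $v$ has exactly one more zero than $u$. The zeros of the interpolating functions correspond to the sign changes of the sequences, and $C_{F_0}>0$. This completes the induction.
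\end{proof}

\begin{proof}[Proof of Corollary \ref{sparse}]
Cover the $s$ degrees by disjoint pairs $\{f,f+1\}$, each time taking for $f$ the smallest degree not yet covered. After adding further pairs if necessary, we obtain an admissible set $F$ of size $2s$ containing all the degrees.

Suppose the combination had zeros $x_1\le\cdots\le x_{2s}$, listed with multiplicity, in an interval as in the statement (which may be a single point). Then \eqref{gap} holds. All divided differences of the combination at $x_1,\dotsc,x_j$, for $j\le 2s$, vanish. Hence $R_F(x_1,\dotsc,x_{2s})=0$ by \eqref{Rdef}, contradicting Theorem \ref{main}.
\end{proof}

\section{A tiling formula for $R_F$}
\label{tilsec}

In this section measures may have finite support. We derive the formula behind Theorem \ref{main} in two steps, one in each subsection.
\begin{enumerate}
\item At the upper end of the support, $R_T$ is a sum with positive weights over the lozenge tilings of a trapezoid with dents at $T$. This holds for every set $T$.
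\item At consecutive mass points anywhere in a finite support, $R_F$ is a signed sum over the tilings of two such trapezoids glued together.
\end{enumerate}

\subsection{Trapezoids with dents}

For $T=\{t_1<\cdots<t_m\}$ and $S=\{s_1<\cdots<s_{m-1}\}$, write $S\prec T$ if $t_i\le s_i<t_{i+1}$ for all $i$.

\begin{lem}
\label{branch}
Suppose that $\supp\mu\subset(-\infty,y]$ and $t_m<|\supp\mu|$. Let $d\tilde\mu(x)=(y-x)\,d\mu(x)$. Then $p_t(y)>0$ for $t\le t_m$, and there are positive numbers $c_0,\dotsc,c_{t_m-1}$ such that
\begin{equation}
\label{brancheq}
R^\mu_T(y,z_1,\dotsc,z_{m-1})=\prod_{t\in T}p_t(y)\sum_{S\prec T}\Bigl(\prod_{s\in S}c_s\Bigr)R^{\tilde\mu}_S(z_1,\dotsc,z_{m-1}).
\end{equation}
\end{lem}

\begin{proof}
For $t<|\supp\mu|$, the zeros of $p_t$ lie in the interior of the convex hull of the support. Hence $p_t(y)>0$.

The positive measure $\tilde\mu$ has at least $|\supp\mu|-1$ points in its support. So its orthonormal polynomials $\tilde p_s$ exist for $s<t_m$. For these $s$, the forward difference in the degree satisfies
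\begin{equation}
\label{diff}
\frac{p_{s+1}(x)}{p_{s+1}(y)}-\frac{p_s(x)}{p_s(y)}=c_s\,(x-y)\,\tilde p_s(x),\qquad c_s>0.
\end{equation}
Indeed, the left side vanishes at $x=y$, has degree $s+1$ and positive leading coefficient, and is $\mu$-orthogonal to all polynomials of degree less than $s$. Its quotient by $x-y$ is therefore $\tilde\mu$-orthogonal to them.

In the numerator of $R^\mu_T$, divide row $i$ by $p_{t_i}(y)$, so that the first column consists of ones. Subtract each row from the next one, starting at the bottom, and expand along the first column. By \eqref{diff}, we are left with
\[
\det_{1\le i,j\le m-1}\Biggl((z_j-y)\sum_{s=t_i}^{t_{i+1}-1}c_s\,\tilde p_s(z_j)\Biggr).
\]
The factors $z_j-y$ cancel against the denominator of $R_T^\mu$. Linearity in the rows now gives \eqref{brancheq}.
\end{proof}

Call a sequence $y_1\ge\cdots\ge y_m$ \emph{leading} for $\mu$ if every point of $\supp\mu$ that is greater than $y_m$ occurs in it. The $y_j$ may repeat, and they need not belong to the support.

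\begin{lem}
\label{trap}
If $y_1\ge\cdots\ge y_m$ is leading for $\mu$, then $R^\mu_T(y_1,\dotsc,y_m)>0$ for every $m$-element set $T$ of non-negative integers less than $|\supp\mu|$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. We have $\supp\mu\subset(-\infty,y_1]$, so Lemma \ref{branch} applies with $y=y_1$. This settles $m=1$.

For $m\geq2$, the sequence $y_2,\dotsc,y_m$ is leading for $\tilde\mu$. The only point to check is $y_1$, in the case $y_1>y_2$. But then $\mu$ has only finitely many support points near $y_1$, so $y_1\notin\supp\tilde\mu$. Every $S\prec T$ has all its elements less than $|\supp\tilde\mu|$. Hence all terms in \eqref{brancheq} are positive, and there is at least one term.
\end{proof}

\begin{rem}
\label{GT}
Iterating \eqref{brancheq} writes $R_T$ as a sum over sequences $\emptyset\prec T_1\prec\cdots\prec T_m=T$. These are Gelfand--Tsetlin patterns. They encode the lozenge tilings of a trapezoid of height $m$ with unit dents at the positions $T$ of its base \cite{CLP}. For a leading sequence, every tiling has positive weight.

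The ingredients here are classical. Formula \eqref{diff} is Christoffel's formula for kernel polynomials, and branching rules like \eqref{brancheq} are familiar for multivariate Jacobi polynomials \cite{OO}. Lemma \ref{trap} is a confluent form of positivity results of Gantmacher and Krein \cite{GK} and of Karlin and McGregor \cite{KM}.
\end{rem}

\subsection{Hexagons with triangular holes}

Let $\mu$ consist of positive masses $w_1,\dotsc,w_M$ at the points $y_1>\cdots>y_M$. For $r+k\le M$, set
\[
A=(y_1,\dotsc,y_r),\qquad B=(y_{r+1},\dotsc,y_{r+k}).
\]
Thus $B$ consists of consecutive mass points, and $A$ of all the mass points above them. Define the positive number
\begin{equation}
\label{kappa}
\kappa(A,B)=\prod_{i=1}^r w_i\prod_{1\le i<j\le r}(y_i-y_j)^2\prod_{i=1}^r\prod_{j=r+1}^{r+k}(y_i-y_j).
\end{equation}

\begin{prop}
\label{hex}
For every $k$-element set $F\subset\{0,\dotsc,M-1\}$ we have
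\begin{equation}
\label{hexeq}
R_F(B)=\kappa(A,B)\sum_{S}\Bigl(\prod_{s\in S}\sigma_F(s)\Bigr)R_{S\cup F}(A,B)\,R_S(A),
\end{equation}
where $S$ runs over the $r$-element subsets of $\{0,\dotsc,M-1\}\setminus F$. If $F$ is admissible, every term is positive.
\end{prop}

\begin{proof}
The square matrix $\bigl(\sqrt{w_j}\,p_n(y_j)\bigr)_{0\le n<M,\,1\le j\le M}$ has orthonormal rows. So its columns are orthonormal too:
\begin{equation}
\label{dual}
\sum_{n=0}^{M-1}p_n(y_i)p_n(y_j)=\frac{\delta_{ij}}{w_i}.
\end{equation}
Let $P_A$ and $P_B$ be the matrices $(p_n(y))$ with rows $0\le n<M$ and with columns indexed by the points $y$ of $A$ and of $B$, respectively. Let $E$ be the $k\times M$ matrix that selects the rows in $F$. By \eqref{dual},
\begin{equation}
\label{block}
\begin{pmatrix}E\\ P_A^{\,t}\end{pmatrix}
\begin{pmatrix}P_B&P_A\end{pmatrix}
=
\begin{pmatrix}EP_B&EP_A\\ 0&\operatorname{diag}(w_1^{-1},\dotsc,w_r^{-1})\end{pmatrix}.
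\end{equation}
Write $\Delta(z_1,\dotsc,z_m)=\prod_{i<j}(z_j-z_i)$. Eliminating the bottom block shows that the right side has determinant $\Delta(B)R_F(B)/(w_1\cdots w_r)$.

Expand the determinant of the left side by the Cauchy--Binet formula. A maximal minor of the first factor vanishes unless its set of columns is of the form $S\cup F$, with $S$ as in the statement. Moving the columns in $F$ to the front takes one transposition for each pair $s\in S$, $f\in F$ with $s<f$. By \eqref{sigma}, this minor is therefore
\[
\Bigl(\prod_{s\in S}\sigma_F(s)\Bigr)\Delta(A)\,R_S(A).
\]
The corresponding minor of the second factor is
\[
\Delta(B)\,\Delta(A)\,R_{S\cup F}(A,B)\prod_{i=1}^r\prod_{j=r+1}^{r+k}(y_i-y_j).
\]
Comparing the two evaluations gives \eqref{hexeq}.

Both $A$ and $(A,B)$ are leading for $\mu$. So $R_S(A)$ and $R_{S\cup F}(A,B)$ are positive by Lemma \ref{trap}. If $F$ is admissible, then $\sigma_F(s)=1$ for all $s$.
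\end{proof}

\begin{rem}
By Remark \ref{GT}, the sum in \eqref{hexeq} runs over tilings of two trapezoids, of heights $r+k$ and $r$, glued along their bases of length $M$. The dents at $S$ pair up into lozenges, and those at $F$ remain. The result is a hexagon in which, because of forced lozenges, each chain of $F$ becomes a triangular hole. The factor $\prod_{s\in S}\sigma_F(s)$ plays the role of the sign of a tiling in \cite[Section 4.1]{CF}, and it is constant for the same reason as there.
\end{rem}

\section{Proof of Theorem \ref{main}}

We may assume that $k\ge1$. Set $D=2f_k$. The polynomials $p_0,\dotsc,p_{f_k}$, and hence $R_F$, depend only on the moments of $\mu$ of order at most $D$.

\medskip
{\it Step 1: Passing to a finite measure.} We claim that there is a finitely supported positive measure $\rho$ such that
\begin{enumerate}
\item[$(i)$] $\rho$ and $\mu$ have the same moments up to order $D$;
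\item[$(ii)$] $\supp\rho\cap[x_1,x_k]\subset\{x_1,\dotsc,x_k\}$;
\item[$(iii)$] $\rho$ has at least $D+1$ mass points, and at least $k$ of its mass points are less than $x_1$.
\end{enumerate}

Split $\mu$ into its restrictions to $(-\infty,x_1)$, $[x_1,x_k]$ and $(x_k,\infty)$. The middle one has finite support by \eqref{gap}, so at least one of the outer two has infinite support. Replace each restriction of infinite support by its Gauss quadrature with $D+1$ nodes \cite{Sz}. This quadrature has positive weights, preserves the moments up to order $2D+1$, and has its nodes in the same open half-line. We obtain a measure that satisfies $(i)$ and $(ii)$ and has at least $D+1$ mass points.

Let $z_0,\dotsc,z_D$ be among these points, and let $\ell_0,\dotsc,\ell_D$ be their Lagrange interpolation polynomials. For any $z$, the signed measure $\delta_z-\sum_i\ell_i(z)\delta_{z_i}$ annihilates all polynomials of degree at most $D$. Adding a small positive multiple of it creates a mass at $z$ and keeps all other masses positive. Doing this for $k$ new points $z<x_1$ gives $(iii)$.

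Let $N=|\supp\rho|$. Let $A$ be the decreasing sequence of the mass points of $\rho$ greater than $x_k$, and let $r$ be its length. By $(iii)$, we have $N>f_k$ and $N\ge r+k$. We can therefore fix an $r$-element set
\[
S_0\subset\{0,\dotsc,N-1\}\setminus F.
\]

\medskip
{\it Step 2: Adding a cluster of masses.} Put $X=(x_k,\dotsc,x_1)$. For $\varepsilon>0$, choose a strictly decreasing $k$-tuple $B_\varepsilon$ that contains each of the values $x_j$ and tends to $X$ as $\varepsilon\to0$. This is done by keeping one copy of each repeated value and moving the other copies slightly. Let
\[
\rho_\varepsilon=\rho+\varepsilon\sum_{b\in B_\varepsilon}\delta_b.
\]
By $(ii)$, for small $\varepsilon$ the entries of $B_\varepsilon$ are consecutive mass points of $\rho_\varepsilon$, and the mass points above them are those of $A$. Apply Proposition \ref{hex} to $\rho_\varepsilon$. As $F$ is admissible, all terms are positive, and we may keep just one:
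\begin{equation}
\label{oneterm}
R_F^{\rho_\varepsilon}(B_\varepsilon)\ge\kappa(A,B_\varepsilon)\,R^{\rho_\varepsilon}_{S_0\cup F}(A,B_\varepsilon)\,R^{\rho_\varepsilon}_{S_0}(A).
\end{equation}

\medskip
{\it Step 3: Taking the limit.} As $\varepsilon\to0$, the moments of $\rho_\varepsilon$ tend to those of $\rho$. Hence the orthonormal polynomials of $\rho_\varepsilon$ of degree less than $N$ tend to those of $\rho$. Only these degrees occur in \eqref{oneterm}, and each $R_T$ is a polynomial in its arguments. Using $(i)$, we obtain
\[
R_F^{\mu}(X)=R_F^{\rho}(X)\ge\kappa(A,X)\,R^{\rho}_{S_0\cup F}(A,X)\,R^{\rho}_{S_0}(A).
\]
Here $\kappa(A,X)>0$ by \eqref{kappa}, since every point of $A$ exceeds $x_k$. By $(ii)$, both $A$ and $(A,X)$ are leading for $\rho$. So the other two factors are positive by Lemma \ref{trap}. This completes the proof. \hfill$\square$

\begin{rem}
The first statement of Theorem \ref{conjthm} also holds for finitely supported measures with more than $f_k$ mass points. For Casorati determinants this is Proposition \ref{hex}. For Wronskians it follows from Favard's theorem \cite{Chi}, by which $p_0,\dotsc,p_{f_k}$ also belong to a measure of infinite support.
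\end{rem}

\section{Sets with odd chains}
\label{oddsec}

In this section we use the monic orthogonal polynomials $P_n$. This changes $W_F$ and $C_F$ only by positive factors.

\subsection{The converse in Theorem \ref{conjthm}}

Suppose that $F$ is not admissible. Fix $m\in\N\setminus F$ with $\sigma_F(m)=-1$, and set $M=f_k+1$, so that $m<M$. Since $W_F$, and $C_F$ when $\supp\mu=\N$, are positive for large arguments, it suffices to produce negative values.

Let $b_0,b_1,\dotsc$ be distinct real numbers with $b_i=i$ for $i\ge M$, and let $\mu=\sum_i\frac{\varepsilon^i}{i!}\delta_{b_i}$. By Heine's formula \cite{Sz}, $P_n(x)$ is the average of $\prod_{i\in I}(x-b_i)$ over the $n$-element sets $I\subset\N$, with weights proportional to
\[
\prod_{i\in I}\frac{\varepsilon^i}{i!}\prod_{i,j\in I,\ i<j}(b_i-b_j)^2.
\]
The set $I=\{0,\dotsc,n-1\}$ alone gives the lowest power of $\varepsilon$. So, as $\varepsilon\to0$, $P_n$ tends to $q_n(x)=\prod_{i<n}(x-b_i)$. It is enough to find negative values for the determinants of the $q_f$.

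For the Casorati determinant, put $r=M-k-1$. Let $b_0,\dotsc,b_{M-1}$ be a permutation of $0,\dotsc,M-1$ with $b_m=M-1$ and $b_{f_j}=r+j-1$. The matrix $\bigl(q_{f_i}(r+j-1)\bigr)$ is triangular, with diagonal entries $\prod_{l<f_i}(b_{f_i}-b_l)$. A factor of this product is negative only if $l=m$. So the determinant has sign $\sigma_F(m)=-1$.

For the Wronskian, first take $b_m=1$ and $b_i=0$ for the other $i<M$. Then $q_f=x^f$ for $f<m$, and $q_f=x^{f-1}(x-1)$ for $m<f<M$. The orders of the $q_f$ at $0$ are strictly increasing for $f\in F$. Hence the lowest coefficient of their Wronskian has sign $\sigma_F(m)=-1$, and the Wronskian is negative at some $x>0$. This remains true when the $b_i$ are moved slightly to make them distinct. The proof of Theorem \ref{conjthm} is complete. \hfill$\square$

\subsection{Proof of Theorem \ref{class}}

If $F$ has at most one odd chain, Theorems \ref{conjthm} and \ref{oneodd} apply. It remains to prove the second statement of Theorem \ref{class}.

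By Favard's theorem, the monic orthogonal polynomials of measures are exactly the solutions of recurrences
\begin{equation}
\label{rec}
P_{n+1}=(x-b_n)P_n-\gamma_nP_{n-1},\qquad P_{-1}=0,\quad P_0=1,
\end{equation}
with $b_n\in\R$ and $\gamma_n>0$. Having at least a given number of sign changes is an open condition on $W_F$. We may therefore allow $\gamma_n\ge0$. Call $F$ \emph{excessive} if $W_F$ changes sign at least $\nu(F)+2$ times for some such parameters.

\begin{lem}
\label{insert}
Let $m\in\N\setminus F$, and let $F^*$ be obtained from $F$ by decreasing by $1$ all elements greater than $m$. If $F^*$ is excessive, so is $F$.
\end{lem}

\begin{proof}
Let $b_n^*,\gamma_n^*,P_n^*$ be data showing that $F^*$ is excessive. Put $\theta=\sqrt{\gamma_m^*}$ if $m\ge1$, and $\theta=0$ if $m=0$. For $Y>0$, define
\[
b_{m-1}=b^*_{m-1}+\theta,\qquad b_m=Y,\qquad b_{m+1}=b^*_m+\theta,\qquad\gamma_m=\gamma_{m+1}=\theta Y,
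\]
omitting $b_{m-1}$ if $m=0$. Give the remaining parameters of index $n<m$ their starred values, and set $b_{n+1}=b_n^*$ and $\gamma_{n+1}=\gamma_n^*$ for $n>m$.

Then $P_n=P_n^*$ for $n<m$, while $P_m=P_m^*-\theta P^*_{m-1}$ and $P_{m+1}=xP_m-YP_m^*$. As $Y\to\infty$, we get $-P_{m+1}/Y\to P_m^*$ and
\[
-P_{m+2}/Y\to(x-b_m^*-\theta)P_m^*+\theta(P_m^*-\theta P^*_{m-1})=P^*_{m+1}.
\]
By \eqref{rec}, $-P_{n+1}/Y\to P_n^*$ for all $n\ge m$. So a positive multiple of $W_F$ tends to $\sigma_F(m)W_{F^*}$.

If $\sigma_F(m)=1$, then $\nu(F)=\nu(F^*)$ and we are done. If $\sigma_F(m)=-1$, then $\nu(F)=\nu(F^*)+1$. Fix $x_0$ to the right of all real zeros of $W_{F^*}$. For large $Y$, the polynomial $W_F$ has at least $\nu(F^*)+2$ sign changes to the left of $x_0$, and it is negative at $x_0$. Its positive leading coefficient forces one more sign change.
\end{proof}

\begin{lem}
\label{base}
Let $F=\{0,\dotsc,k+1\}\setminus\{m,n\}$, where $m<n$ and both $n-m-1$ and $k+1-n$ are odd and positive. Then $F$ is excessive.
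\end{lem}

\begin{proof}
Here $\nu(F)=1$, so we need three sign changes. Define $g_l(x)$ by
\[
(y-x)^{k+1}=\sum_{l=0}^{k+1}g_l(x)P_l(y).
\]
The unitriangular matrix $\bigl(P_l^{(j)}(x)/j!\bigr)_{0\le l,j\le k+1}$ expresses the $P_l(y)$ in powers of $y-x$. The last two rows of its inverse are $(-g_l'(x)/(k+1))_l$ and $(g_l(x))_l$. By Jacobi's theorem on complementary minors, $W_F$ is a non-zero constant times $g_mg_n'-g_m'g_n$.

Put $d=k+1-m$ and $e=k+1-n$. Both are odd, and $d\ge3$. For $Y>1$, set
\[
w=Y^{-d},\qquad s=\frac{4(k+1)}{e+1},\qquad Z=s-Y.
\]
Take all parameters in \eqref{rec} to be zero, except for
\[
b_m=wY,\qquad b_{m+1}=(1-w)Y,\qquad\gamma_{m+1}=w(1-w)Y^2,\qquad b_n=Z.
\]
Then
\[
P_l(y)=\begin{cases}
y^l,&l\le m,\\
y^m(y-wY),&l=m+1,\\
y^{l-1}(y-Y),&m+2\le l\le n,\\
y^{l-2}(y-Y)(y-Z),&l>n.
\end{cases}
\]
Let $\varphi$ and $\psi$ be the linear functionals that extract the coefficients of $P_m$ and $P_n$, respectively. Evaluating on the $P_l$, one checks that
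\[
\varphi(y^l)=\begin{cases}0,&l<m,\\1,&l=m,\\wY^{l-m},&l>m,\end{cases}
\qquad\qquad\psi(y^l)=h_{l-n},
\]
where $h_j=0$ for $j<0$, $h_0=1$, and $h_j=sh_{j-1}+Y(Y-s)h_{j-2}$ for $j\ge1$. As $Y\to\infty$, this recurrence gives $h_{2i}/Y^{2i}\to1$ and $h_{2i+1}/Y^{2i}\to(i+1)s$.

Apply $\varphi$ and $\psi$ to $(y-x)^{k+1}$. With $c=\binom{k+1}{m}$, we obtain
\[
g_m(x)\to1-cx^d,\qquad Y^{1-e}g_n(x)\to(k+1)(2-x).
\]
So a non-zero multiple of $W_F$ tends to
\[
cd\,x^{d-1}(x-2)-cx^d+1.
\]
This polynomial has odd degree and positive leading coefficient. It is positive at $0$ and negative at $2$. Hence it changes sign at least three times, and so does $W_F$ for large $Y$.
\end{proof}

Now let $F$ have at least two odd chains. Then there are $m<n$ in $\N\setminus F$ with $\sigma_F(m)=1$ and $\sigma_F(n)=-1$. Close up, one at a time as in Lemma \ref{insert}, all the other gaps of $F$ below its largest element. This preserves the number of elements of $F$ above each of the two remaining gaps. We thus arrive at a set as in Lemma \ref{base}, and Lemma \ref{insert} shows that $F$ is excessive. \hfill$\square$

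\begin{rem}
The smallest example is $F=\{1,3\}$, for which $\nu(F)=1$. With $b_0=0$ and $\gamma_1=1$ we have $W_F=2x^3-(b_1+b_2)x^2-b_2$. This has one real zero for $(b_1,b_2)=(1,-1)$, and three for $(b_1,b_2)=(5,-1)$.
\end{rem}

\section{Concluding remarks}

We have shown that the parity condition of Krein and Adler controls the sign of Wronskians and Casorati determinants for every measure. No differential or difference equation in the variable is needed. The condition enters only through the signs in \eqref{hexeq}, where it says that the holes of a hexagon have even sides. The same positivity gives the exact number of real zeros when there is one odd chain, and Theorem \ref{class} shows that the formula $\nu(F)$ fails for general measures as soon as there are two.

One question that we leave open is whether $\nu(F)$ is always a \emph{lower} bound for the number of real zeros of $W_F$, counted with multiplicity. Formula \eqref{hexeq} holds for arbitrary $F$, and may be a useful starting point.

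\end{document}
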